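\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bff}{\mathbf f}
\newcommand{\bM}{\mathbf M}
\newcommand{\mfz}{\mathfrak z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\title{End point gradient estimates for parabolic equations with variable exponent growth: a proof without Lipschitz truncation}
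\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adimurthi, Byun and Park proved a global Calder\'on--Zygmund estimate for equations of $p(x,t)$-Laplace type on Reifenberg flat domains, in which the variable integrability exponent may take the value $1$. Their proof rests on estimates below the natural exponent, obtained from two parabolic Lipschitz truncations. We give a short proof that uses neither these estimates nor any higher integrability theorem. One blow-up argument gives a level set inequality at the natural exponent. The end point is then reached by integrating this inequality against a weight that is cut off where the integrability exponent is close to $1$.
\end{abstract}

\tableofcontents

\section{Introduction}

Calder\'on--Zygmund theory, which began with \cite{CZ}, asks how much integrability the gradient of a solution inherits from the datum. We study this question in $\Om_T=\Om\times(-T,T)$ for the problem
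\begin{equation}\label{pde}
\left\{\begin{array}{rcll}
u_t-\dv\cA(x,t,\nabla u)&=&-\dv(|\bff|^{p(x,t)-2}\bff)&\text{in }\Om_T,\\
u&=&0&\text{on }\partial\Om\times(-T,T)\text{ and on }\Om\times\{-T\},
\end{array}\right.
\end{equation}
where $\cA(x,t,\xi)$ behaves like $|\xi|^{p(x,t)-2}\xi$.

For constant $p>\frac{2n}{n+2}$, Acerbi and Mingione \cite{AM} showed that
\[
|\bff|^p\in L^q_{\rm loc}\ \Longrightarrow\ |\nabla u|^p\in L^q_{\rm loc}\qquad(1<q<\infty).
\]
Global versions are due to B\"ogelein \cite{Bo} and, for small BMO nonlinearities on Reifenberg flat domains, to Byun, Ok and Ryu \cite{BOR}. Baroni and B\"ogelein \cite{BB} obtained the local result for variable $p$. Byun and Ok \cite{BO} then proved
\begin{equation}\label{impl}
|\bff|^{p(\cdot)}\in L^{r(\cdot)}(\Om_T)\ \Longrightarrow\ |\nabla u|^{p(\cdot)}\in L^{r(\cdot)}(\Om_T)
\end{equation}
for log-H\"older exponents with $\inf r>1$. For $r\equiv1$, \eqref{impl} is the energy estimate. The remaining case, where $\inf r=1$ but $r\not\equiv1$, was settled by Adimurthi, Byun and Park, in \cite{ABPell} for elliptic equations and in \cite{ABP} for \eqref{pde}.

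As far as we know, \cite{ABP} contains the only proof of the parabolic end point estimate. It moves the whole argument of \cite{BO} down to the exponent $p(\cdot)(1-\beta)$. This requires higher integrability theorems above and below $p(\cdot)$, a chain of three comparison problems, and two versions of the Lipschitz truncation of Kinnunen and Lewis \cite{KL}. We prove the same theorem without any of these tools, by means of two observations.

\emph{The end point needs nothing below the natural exponent.} Put $G=|\nabla u|^{p(\cdot)}$. To bound $\int G^{r}$, one integrates an estimate on $\{G>\la\}$ against the weight $(r-1)\la^{r-2}$. On the cylinders that cover $\{G>\la\}$, the power $\la^{r}$ is essentially constant. The factor $r-1$ is not, if $r$ comes close to $1$. However, $(r-1)\log\la$ oscillates on these cylinders by at most a constant $\Gamma$, so the weight is essentially constant wherever $(r-1)\log\la\ge2\Gamma$. At each point, the other levels have total weight at most $e^{2\Gamma}$, and the energy estimate controls their contribution.

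\emph{The level set estimate needs nothing above the natural exponent.} We blow up the solution itself, so that the exponent, the coefficients, the boundary and the datum all simplify in one limit. The limit has a bounded gradient, which can therefore be used in the monotonicity inequality for every exponent in the sequence. The only regularity theorem we quote is the classical Lipschitz bound for equations with constant exponent and no dependence on $x$, which \cite{BO,ABP} also use.

The rest of the method is borrowed. Approximation by Lipschitz functions goes back to Caffarelli and Peral \cite{CP}. The stopping-time argument is that of \cite{AM}, adapted to variable exponents in \cite{BB,BO,ABP}. For constant $p$, compactness arguments are used at Reifenberg boundaries in \cite{BOR,BD} and in the interior by Nguyen \cite{Ng}. We identify the limit flux by compensated compactness and Minty's device \cite{Mi}; for this technique with variable exponents see Zhikov and Pastukhova \cite{ZP}.

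Sections \ref{s2} and \ref{s3} fix the setting, Section \ref{s4} states the results, and Section \ref{s5} lists the standard tools. The blow-up is in Section \ref{s6} and the weighted covering argument is in Section \ref{s7}. The theorems are deduced in Section \ref{s8}. The appendix justifies testing the equation with its solution.

\section{Regularity assumptions and notation}\label{s2}

\subsection{Structure of the variable exponent}
Distances and diameters in $\R^{n+1}$ refer to the metric $\max\{|x_1-x_2|,|t_1-t_2|^{1/2}\}$. A bounded function $s$ on $\R^{n+1}$ is \emph{log-H\"older with constant $L>0$} if its modulus of continuity satisfies $\omega_s(R)\log\frac1R\le L$ for $0<R\le\frac12$. We write $s^-_E$ and $s^+_E$ for its infimum and supremum on $E$, and omit $E$ if $E=\R^{n+1}$. Throughout, $p$ is log-H\"older and $p^->\max\{1,\frac{2n}{n+2}\}$.

\subsection{Structure of the domain}
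Let $\gamma\in(0,\frac18)$ and $S_0>0$. A bounded domain $\Om\subset\R^n$ is \emph{$(\gamma,S_0)$-Reifenberg flat} if for all $y\in\partial\Om$ and $0<R\le S_0$ there is a unit vector $\mathbf e$ such that
\begin{equation}\label{reif}
B_R(y)\cap\{(x-y)\cdot\mathbf e>\gamma R\}\subset B_R(y)\cap\Om\subset\{(x-y)\cdot\mathbf e>-\gamma R\}.
\end{equation}
It follows that, for $R\le S_0$ and some $c=c(n)>0$,
\begin{equation}\label{dens}
|B_R(y)\setminus\Om|\ge cR^n\quad(y\in\partial\Om),\qquad |B_R(x)\cap\Om|\ge cR^n\quad(x\in\Om).
\end{equation}

\subsection{Structure of the nonlinearity}
The map $\cA:\R^{n+1}\times\R^n\to\R^n$ is a Carath\'eodory function, differentiable in $\xi\ne0$. For some $\mu\in[0,1]$ and almost every $z\in\Om\times\R$,
\begin{equation}\label{str}
\begin{gathered}
(\mu^2+|\xi|^2)^{\frac12}|D_\xi\cA(z,\xi)|+|\cA(z,\xi)|\le\Lambda_1(\mu^2+|\xi|^2)^{\frac{p(z)-1}2},\\
D_\xi\cA(z,\xi)\xi'\cdot\xi'\ge\Lambda_0(\mu^2+|\xi|^2)^{\frac{p(z)-2}2}|\xi'|^2 .
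\end{gathered}
\end{equation}
We call $n,p^-,p^+,\Lambda_0,\Lambda_1$ the \emph{data}. Integration along segments gives $\nu,\Lambda>0$, depending on the data, with
\begin{equation}\label{mon}
\begin{aligned}
(\cA(z,\xi)-\cA(z,\xi'))\cdot(\xi-\xi')&\ge\nu\,(\mu^2+|\xi|^2+|\xi'|^2)^{\frac{p(z)-2}2}|\xi-\xi'|^2,\\
|\cA(z,\xi)-\cA(z,\xi')|&\le\Lambda\,(\mu^2+|\xi|^2+|\xi'|^2)^{\frac{p(z)-2}2}|\xi-\xi'| .
\end{aligned}
\end{equation}

\subsection{Smallness assumption}
Put $\widehat\cA(z,\xi)=(\mu^2+|\xi|^2)^{\frac{1-p(z)}2}\cA(z,\xi)$.

\begin{definition}
The triple $(p,\cA,\Om)$ is \emph{$(\gamma,S_0)$-vanishing} if $\Om$ is $(\gamma,S_0)$-Reifenberg flat and if, for all $0<R\le S_0$, $y\in\R^n$ and $t_1<t_2$, we have $\omega_p(R)\log\frac1R\le\gamma$ and
\begin{equation}\label{bmo}
\fint_{t_1}^{t_2}\fint_{B_R(y)}\sup_{\xi\ne0}\Big|\widehat\cA(x,t,\xi)-\fint_{B_R(y)}\widehat\cA(x',t,\xi)\,dx'\Big|\,dx\,dt\le\gamma .
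\end{equation}
\end{definition}
This property survives increasing $\gamma$ and decreasing $S_0$. We may thus assume $S_0\le\frac12$.

\subsection{Notation and intrinsic cylinders}
For $z=(x,t)$ and $\la\ge1$ let
\begin{gather*}
K_\rho(z)=\big(B_\rho(x)\times(t-\rho^2,t+\rho^2)\big)\cap\Om_T,\qquad \cQ_R=B_R(0)\times(-R^2,0),\\
Q^\la_\rho(z)=B_{\rho\la^{-1/p(z)}}(x)\times(t-\rho^2/\la,\ t+\rho^2/\la).
\end{gather*}
The usual scaling deficit $\theta\ge1$, and a small exponent $\kappa$ depending only on the data, are defined by
\[
\frac1{\theta(z)}=(n+2)\min\Big\{\frac1{p(z)},\frac12\Big\}-\frac n{p(z)},\qquad \kappa=\frac1{(n+3)\theta^+}.
\]
Since $|Q_\rho^\la(z)|=2|B_1|\rho^{n+2}\la^{-1-n/p(z)}$, we have
\begin{equation}\label{diam}
(\diam Q^\la_\rho(z))^{n+2}\le C(n)\,\la^{1-1/\theta(z)}|Q^\la_\rho(z)|.
\end{equation}
If $(p,\cA,\Om)$ is $(\gamma,S_0)$-vanishing and $r$ is log-H\"older with constant $L$, then
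\begin{equation}\label{osc}
\diam E\le\min\{S_0,\la^{-\kappa}\}\quad\Longrightarrow\quad \log\la\,\osc_Ep\le\frac\gamma\kappa,\qquad\log\la\,\osc_Er\le\frac L\kappa .
\end{equation}
A prime on an exponent denotes the H\"older conjugate.

\section{Weak solution}\label{s3}

Let $|\bff|^{p}\in L^1(\Om_T)$. A \emph{weak solution} of \eqref{pde} is a function
\[
u\in C([-T,T];L^2(\Om))\cap L^1(-T,T;W^{1,1}_0(\Om)),\qquad |u|^p+|\nabla u|^p\in L^1(\Om_T),
\]
with $u(\cdot,-T)=0$ that satisfies the equation in the sense of distributions. The zero initial value is implicit in \cite{ABP}, whose energy estimate has no initial term. Without it the global estimate fails already for $\bff=0$.

We extend $u$ and $\bff$ by zero outside $\overline{\Om_T}$ and write
\[
G=|\nabla u|^{p},\qquad F=|\bff|^{p},\qquad \bM=1+\int_{\Om_T}(F+1).
\]
Let $g=|\bff|^{p-2}\bff$ for $t>-T$ and $g=\cA(\cdot,0)$ for $t\le-T$, and put $a=\cA(\cdot,\nabla u)-g$. Then $a=0$ for $t\le -T$, and
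\begin{equation}\label{flux}
u_t=\dv a,\qquad |g|^{p'}\le F+C\qquad\text{in }\Om\times(-\infty,T).
\end{equation}

\begin{lemma}\label{l:energy}
Let $\Om$ be Reifenberg flat. For $\eta\in C_c^\infty(\R^{n+1})$ and $\tau\le T$,
\begin{equation}\label{eid}
\frac12\int_\Om(\eta u^2)(\cdot,\tau)+\int_{-\infty}^\tau\!\int_\Om\eta\,a\cdot\nabla u=\int_{-\infty}^\tau\!\int_\Om\Big(\frac12u^2\eta_t-u\,a\cdot\nabla\eta\Big).
\end{equation}
\end{lemma}
This is the result of testing with $\eta u$; a proof is in the appendix. Taking $\eta=1$ on $\Om_T$ and using \eqref{str}, \eqref{mon} and Young's inequality, we get the energy estimate
\begin{equation}\label{energy}
\int_{\Om_T}G\le C(\text{data})\,\bM .
\end{equation}

\section{Main results}\label{s4}

In both theorems, $u$ is a weak solution of \eqref{pde} and $\cA$ satisfies \eqref{str}. We begin with the local estimate.

\begin{theorem}\label{t:local}
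Let $\iota>0$, and let $q$ be log-H\"older with constant $L$ and $q^->1$. There are positive constants $\gamma_0,\beta_0,C$, depending on the data, $q^\pm$, $L$ and $\iota$, and a constant $C_0$ depending also on $S_0$, with the following property. If $(p,\cA,\Om)$ is $(\gamma_0,S_0)$-vanishing, $\mfz\in\Om_T$, $0<\beta<\beta_0$ and $0<\rho\le1/(C_0\bM)$, then
\[
\fint_{K_\rho(\mfz)}G^{(1-\beta)q}\le C\bigg\{\fint_{K_{4\rho}(\mfz)}G^{1-\beta}+\Big(\fint_{K_{4\rho}(\mfz)}F^{(1-\beta)q}\Big)^{\frac1{q(\mfz)}}+1\bigg\}^{1+(\theta(\mfz)+\iota)(q(\mfz)-1)}.
\]
\end{theorem}

The main theorem is the global end point estimate. Its proof does not use Theorem \ref{t:local}.

\begin{theorem}\label{t:global}
Let $r$ be log-H\"older with constant $L$ and $1\le r^-\le r^+\le M^+$. There is $\gamma_0>0$, depending on the data, $M^+$ and $L$, such that if $(p,\cA,\Om)$ is $(\gamma_0,S_0)$-vanishing, then
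\[
\int_{\Om_T}|\nabla u|^{p(z)r(z)}\,dz\le C\int_{\Om_T}|\bff|^{p(z)r(z)}\,dz+C\,\bM^{1+(n+3)\theta^+_{\Om_T}(r^+-1)} .
\]
The constant $C$ depends on the data, $M^+$, $L$ and $S_0$.
\end{theorem}

\begin{remark}
These statements contain Theorems 4.1 and 4.2 of \cite{ABP}. There one fixes $d$ with $\frac{2n}{(n+2)p^-}<d<\min\{\frac2{p^+},1\}$ and uses $\vartheta=(\frac{(n+2)d}2-\frac np)^{-1}$ in place of $\theta$. Since $\theta\ge1$,
\[
\vartheta-\theta\ge\frac1\theta-\frac1\vartheta\ge\iota:=\frac{n+2}2\Big(\min\Big\{\frac2{p^+},1\Big\}-d\Big)>0 .
\]
Also, our $\bM$ is at most twice the quantity so named in \cite{ABP}. This gives their local theorem. Next, $\bM\le1+2|\Om_T|+\int F^r$, so Theorem \ref{t:global} yields their global bound
\[
\int_{\Om_T}|\nabla u|^{pr}\le C\bigg\{\Big(\int_{\Om_T}|\bff|^{pr}\Big)^{(1+\vartheta^+_{\Om_T}(M^+-1))(n+3)M^+-(n+2)}+1\bigg\},
\]
because this exponent is at least $1+(n+3)\vartheta^+_{\Om_T}(M^+-1)$.

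Our $\beta_0$ depends on $q^-$, as the statement of \cite[Theorem 4.1]{ABP} allows. To reach the end point, \cite{ABP} argues further that $\beta_0$ can be taken independent of $q^-$. We neither need nor prove this. Our $\gamma_0$ comes from compactness and is not explicit.
\end{remark}

\section{Some useful inequalities}\label{s5}

Let $1\le\alpha\le p^+$ and $\alpha\le\sigma\le\alpha\frac{n+2}n$. If $w\in W^{1,\alpha}(B_R)\cap L^2(B_R)$ vanishes on a set of measure at least $cR^n$, then
\begin{equation}\label{gn}
\fint_{B_R}\Big|\frac wR\Big|^\sigma\le C(n,p^+,c)\Big(\fint_{B_R}|\nabla w|^\alpha\Big)\Big(\fint_{B_R}\Big|\frac wR\Big|^2\Big)^{\frac{\sigma-\alpha}2}.
\end{equation}
The two extreme values of $\sigma$ are the Poincar\'e and Gagliardo--Nirenberg inequalities, and H\"older's inequality gives the others. We also use three textbook facts.

\begin{itemize}
\item[(F1)] \cite[Chapter III]{Sh} Let $D$ be bounded and open, $I$ a bounded interval, and $p_0>\max\{1,\frac{2n}{n+2}\}$. If $w\in L^{p_0}(I;W_0^{1,p_0}(D))$ and $w_t\in L^{p_0'}(I;W^{-1,p_0'}(D))$, then $w\in C(\bar I;L^2(D))$ and $\frac12\frac d{dt}\|w\|_2^2=\langle w_t,w\rangle$.
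\item[(F2)] \cite[Corollary 4]{Si} Let $B$ be a ball and $1\le\alpha<\infty$. If $w_k$ is bounded in $L^\alpha(I;W^{1,\alpha}(B))$ and $\partial_tw_k=\dv a_k$ with $a_k$ bounded in $L^1(B\times I)$, then $w_k$ is precompact in $L^\alpha(B\times I)$.
\item[(F3)] \cite[Lemma 4.3]{HL} Let $\varphi\ge0$ be bounded on $[s_1,s_2]$, and suppose $\varphi(s)\le\frac12\varphi(s')+P(s'-s)^{-j}$ whenever $s_1\le s<s'\le s_2$. Then $\varphi(s_1)\le C(j)P(s_2-s_1)^{-j}$.
\end{itemize}

The next result is the Lipschitz bound of DiBenedetto and Friedman \cite[Chapter VIII]{DiB} and, at the boundary, of Lieberman \cite[Theorem 1.6]{Li}. It is the one applied to the frozen equation in \cite[Section 6]{ABP}; see also \cite[Section 2]{BD}.

\begin{theorem}\label{t:lip}
Let $b(t,\xi)$ be measurable in $t$ and $C^1$ in $\xi$, and let it satisfy \eqref{str} with a constant exponent $p_0\in[p^-,p^+]$. Let $v$ be a weak solution of $v_t=\dv b(t,\nabla v)$ in $\cQ_1$, or in $\cQ_1\cap\{x_n>0\}$ with $v=0$ on $\{x_n=0\}$. If $\int|\nabla v|^{p_0}\le E$, then $|\nabla v|$ is bounded on the part of its domain in $\cQ_{1/2}$ by a constant depending only on the data and $E$.
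\end{theorem}

Weak limits of nonlinearities need not be $C^1$, so we record a routine extension.

\begin{corollary}\label{c:lip}
Let $H$ be $\R^n$ or an open half-space. Let $b(t,\xi)$ be a Carath\'eodory function with $b(t,0)=0$ that satisfies \eqref{mon} with $\mu=0$ and a constant exponent $p_0\in[p^-,p^+]$. Suppose that
\[
v\in L^\infty(-9,0;L^2(B_3))\cap L^{p_0}(-9,0;W^{1,p_0}(B_3))
\]
vanishes for $x\notin H$, solves $v_t=\dv b(t,\nabla v)$ in $D=(B_3\cap H)\times(-9,0)$, and has $\int_D|\nabla v|^{p_0}\le E$. Then $|\nabla v|\le N$ in $\cQ_2$, where $N\ge1$ depends only on the data and $E$.
\end{corollary}

\begin{proof}
Let $b_h$ be the mollification of $b$ in $\xi$ at scale $h<1$. The mollification of $|\xi|^{p_0-2}$ is comparable to $(h^2+|\xi|^2)^{(p_0-2)/2}$. Hence $b_h$ satisfies \eqref{str} with $\mu=h$ and constants depending only on the data. By the theory of monotone operators \cite[Chapter III]{Sh}, there is a solution $w_h$ of
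\[
\partial_tw_h=\dv\big(b_h(t,\nabla v+\nabla w_h)-b(t,\nabla v)\big)\quad\text{in }D
\]
that vanishes on the parabolic boundary. Testing with $w_h$ gives
\[
\int_D\big(b_h(t,\nabla v+\nabla w_h)-b_h(t,\nabla v)\big)\cdot\nabla w_h\le\|b_h(t,\nabla v)-b(t,\nabla v)\|_{p_0'}\|\nabla w_h\|_{p_0}.
\]
The first norm tends to $0$ by dominated convergence, so $\nabla w_h\to0$ in $L^{p_0}$ by \eqref{mon}. Now $v+w_h$ solves the equation with $b_h$. Apply Theorem \ref{t:lip} to it on half-cylinders of radius $\frac12$ centred on $\partial H$, and on cylinders of radius $\frac14$ elsewhere. Then let $h\to0$.
\end{proof}

\section{Approximation by blow-up}\label{s6}

\begin{proposition}\label{p:decay}
There is $A\ge1$, depending only on the data, such that for each $\ve>0$ there is $\delta=\delta(\text{data},\ve)\in(0,\kappa/4]$ with the following property. Let $(p,\cA,\Om)$ be $(\delta,S_0)$-vanishing, $z_0\in\Om_T$ and $\la\ge1/\delta$. If
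\begin{equation}\label{hyp}
\diam Q^\la_{10\rho}(z_0)\le\min\{S_0,\la^{-\kappa}\},\qquad\fint_{Q^\la_{10\rho}(z_0)}\Big(G+\frac F\delta\Big)\le\la,
\end{equation}
then
\[
\int_{Q^\la_\rho(z_0)\cap\{G>A\la\}}G\le\ve\la\,|Q_\rho^\la(z_0)| .
\]
\end{proposition}

\begin{proof}
Let $N$ be the constant of Corollary \ref{c:lip} for $E=4|\cQ_5|$, and put $A=2(2N)^{p^+}$. Suppose that for some $\ve$ there are counterexamples with $\delta=\delta_k\to0$. Everything but the data may depend on $k$, and $\la\to\infty$. We pass to subsequences freely and consider only large $k$.

\medskip\noindent\emph{Step 1: rescaling.} Let $z_0=(x_0,t_0)$, $\bar p=p(z_0)$, $m=\la^{1/\bar p}$, $t_1=\min\{T,t_0+\rho^2/\la\}$ and
\[
\Pi(x,t)=(x_0+2\rho x/m,\ t_1+4\rho^2t/\la).
\]
Then $\Pi\cQ_1$ contains $Q^\la_\rho(z_0)\cap\{t<T\}$. The set $\Pi\cQ_5$ lies in $Q^\la_{10\rho}(z_0)\cap\{t<T\}$ and has half the measure of $Q^\la_{10\rho}(z_0)$. Put $\Om_k=\frac m{2\rho}(\Om-x_0)$ and
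\[
p_k=p\circ\Pi,\qquad u_k=\frac{u\circ\Pi}{2\rho},\qquad\cA_k(z,\xi)=m^{1-\bar p}\cA(\Pi z,m\xi),\qquad g_k=m^{1-\bar p}g\circ\Pi .
\]
We set $\cA_k=g_k=0$ for $x\notin\Om_k$, and abbreviate $\cA_k(z,\Psi(z))$ to $\cA_k(\Psi)$. With $a_k=\cA_k(\nabla u_k)-g_k$, we have $\partial_tu_k=\dv a_k$ for $x\in\Om_k$, and \eqref{eid} holds for $u_k,a_k$ with $\tau\le0$.

By \eqref{osc}, $(p_k-\bar p)\log\la\to0$ uniformly on $\cQ_5$. Hence $p_k$ tends uniformly to a constant $p_0\in[p^-,p^+]$. On $\Om_k$, the field $\cA_k$ satisfies \eqref{str} and \eqref{mon} with exponent $p_k$, with $\mu/m\to0$ in place of $\mu$, and with constants changed by factors $1+o(1)$. Moreover,
\[
|\nabla u_k|^{p_k}=(1+o(1))\la^{-1}G\circ\Pi,\qquad|g_k|^{p_k'}\le2\la^{-1}(F\circ\Pi+C).
\]
So \eqref{hyp} gives
\begin{equation}\label{bounds}
\fint_{\cQ_5}|\nabla u_k|^{p_k}\le3,\qquad\int_{\cQ_5}|g_k|^{p_k'}\to0,\qquad\int_{\cQ_5}|a_k|^{p_k'}\le C .
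\end{equation}
By the choice of $A$, we reach a contradiction once we prove
\begin{equation}\label{goal}
\int_{\cQ_1\cap\{|\nabla u_k|>2N\}}|\nabla u_k|^{p_k}\to0 .
\end{equation}

There are two cases. In the \emph{interior case}, $B_4\subset\Om_k$ for all $k$, and we put $H=\R^n$. In the \emph{boundary case}, there are points $y_k\in\partial\Om_k\cap B_4$, and $|B_5\setminus\Om_k|\ge c$ by \eqref{dens}. We then apply \eqref{reif} in $B_9(y_k)\supset B_5$, and let $H$ be the limit of the half-spaces $\{(x-y_k)\cdot\mathbf e_k>0\}$. In both cases, each compact subset of $B_3\cap H$ eventually lies in $\Om_k$, and each compact subset of $B_3\setminus\overline H$ eventually lies outside $\Om_k$.

\medskip\noindent\emph{Step 2: a bound for $u_k$.} Since $p_0>\frac{2n}{n+2}$, we can fix exponents with
\[
1<\alpha<p_0,\qquad\max\{2,p_0\}<\sigma\le\alpha\tfrac{n+2}n,\qquad\sigma<\alpha+2 .
\]
In the boundary case, $u_k$ is bounded in $L^\alpha(\cQ_4)$ by Poincar\'e's inequality. In the interior case, fix $\phi\in C_c^\infty(B_4)$ with $\int\phi=1$. The derivative of $t\mapsto\int u_k\phi$ is $-\int a_k\cdot\nabla\phi$, which is bounded in $L^1(-16,0)$. After subtracting a constant from $u_k$, Poincar\'e's inequality gives the same bound. By the equation, the subtraction does not affect \eqref{eid} for $\eta$ supported in $B_4\times\R$.

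Take a cut-off $\zeta\in C_c^\infty(B_4\times(-16,0])$ equal to $1$ on $\cQ_3$, and an integer $j\ge2$ with $\frac{2j-1}{j-1}\le\sigma$. Put $w_k=\zeta^ju_k$ and $Y_k=\sup_{t\le0}\int w_k^2\,dx<\infty$. By Young's inequality,
\[
\zeta^{2j-1}u_k^2=|w_k|^{2-1/j}|u_k|^{1/j}\le1+|w_k|^\sigma+|u_k|,\qquad |a_k||w_k|\le|a_k|^{\sigma'}+|w_k|^\sigma .
\]
Now use \eqref{eid} with $\eta=\zeta^{2j}$, then \eqref{bounds}, and then \eqref{gn} on each time slice. As $\nabla w_k$ is bounded in $L^\alpha$, we get
\[
Y_k\le C\int_{\cQ_4}\big(|a_k||\nabla u_k|+|a_k||w_k|+\zeta^{2j-1}u_k^2\big)\le C+C\int_{\cQ_4}|w_k|^\sigma\le C+CY_k^{\frac{\sigma-\alpha}2}.
\]
Since $\sigma-\alpha<2$, it follows that $u_k$ is bounded in $L^\infty(-9,0;L^2(B_3))$ and in $L^\sigma(\cQ_3)$.

\medskip\noindent\emph{Step 3: the limit and its energy.} Apply (F2) on balls compactly contained in $B_3\cap H$, and recall that $u_k=0$ outside $\Om_k$. We find that $u_k$ converges in measure on $\cQ_3$. By Step 2 and \eqref{bounds}, on $\cQ_3$,
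\[
u_k\to v\ \text{ in }L^s\ (s<\sigma),\qquad\nabla u_k\rightharpoonup\nabla v\ \text{ in }L^s\ (s<p_0),\qquad a_k\rightharpoonup a_\infty\ \text{ in }L^s\ (s<p_0').
\]
The bounds from \eqref{bounds} are uniform in $s$. So $a_\infty\in L^{p_0'}$ and $\int_{\cQ_3}|\nabla v|^{p_0}\le4|\cQ_5|$. Also $v\in L^\infty(-9,0;L^2(B_3))$, both $v$ and $a_\infty$ vanish for $x\notin H$, and $v_t=\dv a_\infty$ for $x\in B_3\cap H$.

Let now $\zeta\in C_c^\infty(B_3\times(-9,0])$ be arbitrary and $\eta=\zeta^2$. We claim that
\begin{equation}\label{divcurl}
\limsup_k\int\eta\,\cA_k(\nabla u_k)\cdot\nabla u_k\le\int\eta\,a_\infty\cdot\nabla v .
\end{equation}
By (F1), applied to $\zeta v$ on $B_3\cap H$, the pair $v,a_\infty$ satisfies \eqref{eid} with this $\eta$ and $\tau=0$. Compare this identity with the one for $u_k,a_k$. The right-hand sides converge because $\sigma>\max\{2,p_0\}$. For $\phi\in C_c^\infty(B_3\cap H)$, the equation gives
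\[
\int(\zeta u_k)(\cdot,0)\,\phi=\int_{\cQ_3}\big(u_k\zeta_t\phi-a_k\cdot\nabla(\zeta\phi)\big),
\]
and likewise for $v$. Hence $(\zeta u_k)(\cdot,0)\rightharpoonup(\zeta v)(\cdot,0)$ in $L^2(B_3\cap H)$, and the terms at $t=0$ are lower semicontinuous. Finally, $\int|g_k||\nabla u_k|\to0$ by \eqref{bounds}. This proves \eqref{divcurl}.

\medskip\noindent\emph{Step 4: the limit of the coefficients.} Let $b_k(t,\xi)$ be the average of $\cA_k(\cdot,t,\xi)$ over $B_5\cap\Om_k$. For $\xi\ne0$ and $x\in\Om_k$, the vector $\cA_k(z,\xi)$ is $\widehat\cA(\Pi z,m\xi)$ times a scalar that tends uniformly to $|\xi|^{p_0-1}$. Also $\cA_k(\cdot,0)\to0$ uniformly. By \eqref{bmo}, $\cA_k(\cdot,\xi)$ is therefore $L^1$-close, over $B_5\cap\Om_k$, to a function of $t$ alone, and hence to its own spatial average. Since it is bounded,
\begin{equation}\label{freeze}
\cA_k(\cdot,\xi)-\one_{\Om_k}b_k(\cdot,\xi)\to0\quad\text{in }L^s(\cQ_3)\text{ for all }s<\infty,\ \xi\in\R^n .
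\end{equation}
On bounded sets of $\xi$, the $\cA_k$ and $b_k$ are bounded and equicontinuous in $\xi$, uniformly in $z$. A diagonal argument gives a Carath\'eodory function $b$, with $b(t,0)=0$, such that $b_k(\cdot,\xi)\to b(\cdot,\xi)$ weakly$^*$ in $L^\infty$ for every $\xi$. The inequalities \eqref{mon} are convex constraints, so they survive averages and weak limits. Thus $b$ satisfies them with exponent $p_0$ and $\mu=0$.

For every bounded measurable vector field $\Psi$ we claim that
\begin{equation}\label{weak}
\cA_k(\Psi)\rightharpoonup\one_Hb(t,\Psi),\qquad\cA_k(\Psi)\cdot\nabla u_k\rightharpoonup b(t,\Psi)\cdot\nabla v\qquad\text{in }L^\alpha(\cQ_3).
\end{equation}
Both sequences are bounded in $L^\alpha$. If $\Psi$ is a constant $\xi$, the claim follows from \eqref{freeze}, because $\one_{\Om_k}\to\one_H$ almost everywhere in $B_3$ and
\[
b_k(t,\xi)\cdot\nabla u_k=\dv\big(u_kb_k(t,\xi)\big)\to\dv\big(v\,b(t,\xi)\big)
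\]
in distributions. Multiplying by indicator functions gives \eqref{weak} for simple $\Psi$. Uniform approximation and equicontinuity give the general case.

\medskip\noindent\emph{Step 5: monotonicity.} Expand the product below and use \eqref{divcurl}, \eqref{weak} and $\cA_k(\nabla u_k)\rightharpoonup a_\infty$. For every bounded $\Psi$,
\begin{equation}\label{minty}
\limsup_k\int\eta\,\big(\cA_k(\nabla u_k)-\cA_k(\Psi)\big)\cdot(\nabla u_k-\Psi)\le\int_{\{x\in H\}}\eta\,\big(a_\infty-b(t,\Psi)\big)\cdot(\nabla v-\Psi).
\end{equation}
The integrand on the left is nonnegative. So the right side is nonnegative for bounded $\Psi$, and by truncation for all $\Psi\in L^{p_0}$. Take $\Psi=\nabla v-h\Psi_1$ with $\Psi_1$ bounded, divide by $h$, and let $h\to0^\pm$. This shows that $a_\infty=b(t,\nabla v)$ for $x\in H$. Corollary \ref{c:lip} now gives $|\nabla v|\le N$ in $\cQ_2$.

We may therefore take $\Psi=\one_{\cQ_2}\nabla v$ in \eqref{minty}, with $\zeta$ supported in $B_2\times(-4,0]$ and equal to $1$ on $\cQ_1$. The right side vanishes. On $\cQ_1\cap\{|\nabla u_k|>2N\}$, the integrand on the left is at least $c|\nabla u_k|^{p_k}$ by \eqref{mon}. This proves \eqref{goal}.
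\end{proof}

\section{Covering arguments}\label{s7}

For $k\ge1$ and $U\subset\Om_T$ put $I_k(U)=\int_UG\min\{G,k\}^{r-1}$. This quantity is finite.

\begin{proposition}\label{p:cover}
Let $r$ be as in Theorem \ref{t:global}. There are $\gamma_0$ and $C$, depending on the data, $M^+$ and $L$, and $C_0$ depending also on $S_0$, with the following property. Let $(p,\cA,\Om)$ be $(\gamma_0,S_0)$-vanishing and $0<\ell\le1/(C_0\bM)$. Let $U\subset V\subset\Om_T$ be open sets such that $V$ contains every point of $\Om_T$ at distance less than $\ell$ from $U$. Then
\[
I_k(U)\le\frac12I_k(V)+C\Big(1+\ell^{-n-2}\int_V(G+F)\Big)^{\theta_U^+(r^+_U-1)}\int_UG+C\int_VF^r .
\]
\end{proposition}

The proof takes up the next two subsections. We choose $\ve$ at the end, in terms of the data, $M^+$ and $L$. Let $\gamma_0=\delta$ be given by Proposition \ref{p:decay}, and put $\Phi=G+F/\delta$.

\subsection{Stopping-time argument}
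Let $C_1=50^{n+2}C(n)$, with $C(n)$ from \eqref{diam}, and set
\[
\la_0=\Big(\frac1\delta+C_1\ell^{-n-2}\int_V\Phi\Big)^{\theta_U^+}\ge\frac1\delta .
\]
If $C_0$ is large, then $\ell\le S_0$, and by \eqref{energy} the bracket is at most $\ell^{-n-3}$. Thus $\ell\le\la_0^{-\kappa}$.

Fix $\la\ge\la_0$. For almost every $z\in U$ with $G(z)>\la$, the average of $\Phi\one_V$ over $Q^\la_\rho(z)$ tends to $\Phi(z)>\la$ as $\rho\to0$. It is continuous in $\rho$ and tends to $0$ as $\rho\to\infty$. Let $\rho_z$ be the largest radius at which it equals $\la$. Since $\la|Q^\la_{\rho_z}(z)|\le\int_V\Phi$, \eqref{diam} gives
\begin{equation}\label{small}
\diam Q^\la_{50\rho_z}(z)\le\ell\Big(\frac{\la_0}\la\Big)^{\frac1{(n+2)\theta_U^+}}\le\ell\Big(\frac{\la_0}\la\Big)^\kappa\le\min\{\ell,\la^{-\kappa}\}.
\end{equation}
In particular $\Phi=\Phi\one_V$ on this cylinder. By the maximality of $\rho_z$, the hypotheses \eqref{hyp} hold at $z$ with $\rho=5\rho_z$.

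The radii $\rho_z$ are bounded. Vitali's selection gives countably many disjoint cylinders $Q_i=Q^\la_{\rho_i}(z_i)$, with $\rho_i=\rho_{z_i}$, such that each $Q^\la_{\rho_z}(z)$ meets some $Q_i$ with $\rho_z\le2\rho_i$. For such a pair, \eqref{osc} gives $\la^{1/p(z_i)-1/p(z)}\le e^{2\delta/\kappa}\le2$, and hence $z\in Q_i^*:=Q^\la_{5\rho_i}(z_i)$. So the $Q_i^*$ cover $U\cap\{G>\la\}$ up to a null set.

From $\la|Q_i|=\int_{Q_i\cap V}\Phi$ we get $\la|Q_i|\le2\int_{Q_i\cap V\cap\{\Phi>\la/2\}}\Phi$. Proposition \ref{p:decay} therefore yields
\begin{equation}\label{level}
\int_{Q_i^*\cap\{G>A\la\}}G\le2\cdot5^{n+2}\ve\int_{Q_i\cap V\cap\{\Phi>\la/2\}}\Phi .
\end{equation}

\subsection{Integration against a truncated weight}
Put $\Gamma=L/\kappa$ and $h(z,\la)=(r(z)-1)\log\la$. Define
\[
W(z,\la)=\partial_\la\big(\la^{r(z)-1}\big)=\frac{he^h}{\la\log\la},\qquad W_*=W\,\one_{\{h\ge2\Gamma\}}.
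\]
By \eqref{small} and \eqref{osc}, $h(\cdot,\la)$ oscillates by at most $\Gamma$ on $Q_i^*$. If $z,z'\in Q_i^*$ and $h(z,\la)\ge2\Gamma$, then $h(z,\la)\le2h(z',\la)$ and $e^{h(z,\la)}\le e^\Gamma e^{h(z',\la)}$. Therefore
\[
\sup_{Q_i^*}W_*(\cdot,\la)\le2e^\Gamma\inf_{Q_i^*}W(\cdot,\la).
\]
Multiply \eqref{level} by this inequality and sum over $i$. For all $\la\ge\la_0$,
\begin{equation}\label{wlevel}
\int_{U\cap\{G>A\la\}}G\,W_*(\cdot,\la)\le4\cdot5^{n+2}e^\Gamma\ve\int_{V\cap\{\Phi>\la/2\}}\Phi\,W(\cdot,\la).
\end{equation}

The condition $h\ge2\Gamma$ says that $\la^{r-1}\ge e^{2\Gamma}$. So at every point, including those where $r=1$,
\begin{align*}
\int_{\{\la_0<\la<\min\{k,G/A\}\}}W_*\,d\la&=\Big(\min\{k,G/A\}^{r-1}-\max\{\la_0^{r-1},e^{2\Gamma}\}\Big)_+\\
&\ge A^{1-M^+}\min\{k,G\}^{r-1}-e^{2\Gamma}\la_0^{r-1},\\
\int_{\{\la_0<\la<\min\{k,2\Phi\}\}}W\,d\la&\le\min\{k,2\Phi\}^{r-1}.
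\end{align*}
Since $\Phi\le2\max\{G,F/\delta\}$, we also have
\[
\Phi\min\{k,2\Phi\}^{r-1}\le4^{M^+}\big(G\min\{k,G\}^{r-1}+(F/\delta)^r\big).
\]
Integrating \eqref{wlevel} over $\la_0<\la<k$ and using Fubini's theorem, we obtain
\[
A^{1-M^+}I_k(U)\le e^{2\Gamma}\la_0^{r_U^+-1}\int_UG+C_2\,\ve\Big(I_k(V)+\delta^{-M^+}\int_VF^r\Big),
\]
where $C_2=4^{M^++1}5^{n+2}e^\Gamma$. The choice $\ve=A^{1-M^+}/(2C_2)$ completes the proof of Proposition \ref{p:cover}.\qed

\section{Proof of the main results}\label{s8}

\subsection{Proof of Theorem \ref{t:local}}
Put $r=(1-\beta)q$, with $\beta_0$ so small that $r\ge\frac12(1+q^-)$. Take $\gamma_0$ from Proposition \ref{p:cover} with $M^+=q^+$. Write $K=K_{4\rho}(\mfz)$ and $[w]_s=|K|^{-1}\int_{K_{s\rho}(\mfz)}w$. We may assume that $[F^r]_4<\infty$. Set
\[
\sigma=1+\theta_K^+(r_K^+-1),\qquad\tau=\frac\beta{r_K^--1+\beta},\qquad\Sigma=1+(\theta(\mfz)+\iota)(q(\mfz)-1).
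\]
As $\beta,\rho\to0$, we have $\tau\to0$, $r_K^\pm\to q(\mfz)$ and $\sigma\to\Sigma-\iota(q(\mfz)-1)$, uniformly. For $\beta_0$ small and $C_0$ large, therefore,
\begin{equation}\label{exps}
\tau\sigma\le\frac12,\qquad\frac\sigma{1-\tau\sigma}\le\Sigma,\qquad1\le\frac\sigma{r_K^-}\le\frac\Sigma{q(\mfz)} .
\end{equation}

For $1\le s<s'\le4$, apply Proposition \ref{p:cover} with $U=K_{s\rho}(\mfz)$, $V=K_{s'\rho}(\mfz)$ and $\ell=(s'-s)\rho$. Use $|K|\le C\rho^{n+2}$, remove the term $\frac12I_k(V)$ by (F3), and let $k\to\infty$. With $j=(n+2)\theta^+q^+$, the result is
\[
[G^r]_s\le C(s'-s)^{-j}\big\{(1+[G+F]_{s'})^\sigma+[F^r]_4\big\}.
\]
In particular $[G^r]_3<\infty$. Put $Z=1+[G^{1-\beta}]_4$ and $Y=1+[F^r]_4$. Since $1=(1-\tau)(1-\beta)+\tau r_K^-$, H\"older's inequality gives
\[
[G]_{s'}\le Z(1+[G^r]_{s'})^\tau,\qquad [F]_{4}\le Y^{1/r_K^-}.
\]
By Young's inequality and \eqref{exps}, for $1\le s<s'\le3$,
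\[
[G^r]_s\le\tfrac12[G^r]_{s'}+C(s'-s)^{-2j}\big(Z^\Sigma+Y^{\Sigma/q(\mfz)}\big).
\]
A second use of (F3) gives $[G^r]_1\le C(Z+Y^{1/q(\mfz)})^\Sigma$. This is the assertion, because $|K|\le C|K_\rho(\mfz)|$ by \eqref{dens}.\qed

\subsection{Proof of Theorem \ref{t:global}}
Apply Proposition \ref{p:cover} with $U=V=\Om_T$ and $\ell=1/(C_0\bM)$. We absorb the finite term $\frac12I_k(\Om_T)$ and use \eqref{energy} to get
\[
I_k(\Om_T)\le C\big(\bM^{n+3}\big)^{\theta^+_{\Om_T}(r^+-1)}\bM+C\int_{\Om_T}F^r .
\]
Let $k\to\infty$.\qed

\appendix
\section{Testing with the solution}

\begin{proof}[Proof of Lemma \ref{l:energy}]
By continuity we may take $\tau<T$. Suppose first that $\eta$ is supported in $\Om\times\R$. Mollify the equation in \eqref{flux} in space and time, multiply by $\eta$ times the mollified $u$, and integrate. This gives \eqref{eid} for the mollified functions. Since $p$ is log-H\"older, the mollifications of $u$ and $\nabla u$ converge in $L^{p(\cdot)}$, and those of $a$ converge in $L^{p'(\cdot)}$ \cite[Section 4.6]{DHHR}. Those of $u$ also converge in $L^2(\Om)$, uniformly for $t\le\tau$. So \eqref{eid} holds for such $\eta$.

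For general $\eta$, let $\Om^h=\{x\in\Om:\dist(x,\partial\Om)<h\}$. Take cut-offs $\zeta_h\in C_c^\infty(\Om)$ with $\zeta_h=1$ on $\Om\setminus\Om^h$ and $|\nabla\zeta_h|\le C/h$, and apply \eqref{eid} to $\zeta_h\eta$. It remains to show that
\[
\int_{\Om^h\times(-T,T)}|a|\,\frac{|u|}h\to0\qquad\text{as }h\to0 .
\]
Since $\int_{\Om^h\times(-T,T)}|a|^{p'}\to0$, it suffices by Young's inequality to bound $\int_{\Om^h\times(-T,T)}|u/h|^p$ independently of $h$.

Cover $\Om^h$ by balls $B$ of radius $2h$, centred on $\partial\Om$, with bounded overlap. Fix $t$, and let $\alpha$ and $\sigma$ be the infimum and supremum of $p(\cdot,t)$ on $B$. For small $h$, \eqref{dens} allows us to apply \eqref{gn}, which gives
\[
\int_B\Big|\frac uh\Big|^p\,dx\le C\Big(1+h^{-n-2}\sup_t\|u(\cdot,t)\|_2^2\Big)^{\omega_p(4h)/2}\int_B(1+|\nabla u|^p)\,dx .
\]
The first factor is bounded as $h\to0$ by log-H\"older continuity. Sum over the balls and integrate in $t$.
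\end{proof}

\end{document}
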